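\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unconditional flocking with short-range alignment]{Unconditional flocking for the compressible Euler equations with nonlocal interactions and short-range alignment}
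\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of finite-energy solutions of the compressible Euler equations with Newtonian repulsion, quadratic attraction, and velocity alignment, in every space dimension. The communication weight may have arbitrarily small range and strength, and no damping or viscosity is needed. We prove that every solution, with large data and vacuum allowed, aligns its velocity and converges to a single flock, whose profile is the unique steady state of the given mass. In two or more dimensions this is false without the repulsion. The mechanism is tidal: groups that are too far apart to communicate deform each other through the Newtonian field, and deformation is dissipated within each group. The proof combines compensated integrability, unique continuation, and rearrangement inequalities.
\end{abstract}

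\keywords{Euler equations, nonlocal interactions, flocking, short-range communication, large data, vacuum, finite energy, compensated integrability.}
\subjclass[2020]{35Q31, 35B40, 35L65, 35D30, 92D25}
\maketitle

\section{Introduction}

A central question in the theory of collective behavior is whether individuals that adjust their velocities only to those of close neighbors end up in one flock. We study this question for the compressible Euler equations with nonlocal forces:
\begin{equation}\label{euler}
\begin{cases}
\rho_t+\Div m=0,\\[1mm]
m_t+\Div\big(\frac{m\otimes m}{\rho}\big)+\nabla P(\rho)
=\lambda m-\rho\,\nabla W*\rho+\rho\,(\varpi*m)-m\,(\varpi*\rho),
\end{cases}
\end{equation}
for $t>0$ and $x\in\R^d$, $d\ge1$. Here $\rho\ge0$ is the density, $m=\rho u$ is the momentum, and $P$ is the pressure. The damping coefficient satisfies $\lambda\le0$, and the case of main interest is $\lambda=0$. The interaction potential is
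\[
W=\beta N+V,\qquad \beta>0,
\]
where $V$ is attractive and $N$ is the fundamental solution of $-\Delta$, so that $\nabla N(x)=-x/(\omega_d|x|^d)$ with $\omega_d=|\mathbb S^{d-1}|$. The communication weight satisfies
\begin{equation}\label{weight}
\varpi\in L^\infty(\R^d),\qquad \varpi(x)=\varpi(-x)\ge0,\qquad \varpi(x)\ge\varpi_0\quad\text{for }|x|\le R,
\end{equation}
where $\varpi_0>0$ and $R>0$ can be arbitrarily small.

For $d=1$ and $W=-|x|+\frac{x^2}{2}$, Carrillo-Chen-Yuan-Zatorska \cite{CCYZ} constructed global finite-energy entropy solutions of \eqref{euler} with large data, as inviscid limits. Their paper does not address the behavior of these solutions as $t\to\infty$.

\subsection*{The equation of state and the attraction}
We work under the following hypotheses $(\mathcal H)$:
\begin{itemize}
\item[$(\mathcal H.1)$] $P\in C([0,\infty))\cap C^1((0,\infty))$, $P(0)=0$, and, for $\rho>0$,
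\[
P(\rho)>0,\qquad \rho P'(\rho)>\Big(1-\frac1d\Big)P(\rho),\qquad h(\rho):=\int_0^\rho\frac{P'(s)}{s}\,\dd s<\infty .
\]
\item[$(\mathcal H.2)$] $C^{-1}\rho^\gamma\le P(\rho)\le C\rho^\gamma$ for $\rho\ge1$, where $\gamma>\max\{1,2-\frac3d\}$.
\smallskip
\item[$(\mathcal H.3)$] Either $V(x)=\frac12|x|^2$, or $d\ge2$ and $V$ is an even function such that, for some $c,C>0$,
\[
x\cdot\nabla V(x)\ge c|x|^2-C,\qquad \|\partial^\alpha V\|_{L^\infty}\le C^{|\alpha|}\alpha!\quad\text{for }|\alpha|\ge2 .
\]
\end{itemize}
For $d\le3$, these include the polytropic law $P=\kappa\rho^\gamma$ for every $\gamma>1$. For $d=1$, they include all the pressure laws in the main theorem of \cite{CCYZ}.

\subsection*{Initial data}
With the internal energy $e(\rho)=\int_0^\rho s^{-2}P(s)\,\dd s$, set
\[
\E[\rho,m]:=\int_{\R^d}\Big(\frac{|m|^2}{2\rho}+\rho e(\rho)+\frac12\rho\,W*\rho\Big)\dd x,
\]
where $m=0$ on $\{\rho=0\}$. The initial data $(\rho_0,m_0)$ are only required to satisfy
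\begin{equation}\label{data}
0<M:=\int_{\R^d}\rho_0\,\dd x<\infty,\qquad \E_0:=\E[\rho_0,m_0]<\infty .
\end{equation}

\subsection*{Main objectives of the paper}
We prove that every finite-energy solution of \eqref{euler} flocks. Nothing is assumed about the size or symmetry of the data, the regularity of the solution, a lower bound for the density, or the connectivity of its support.

The difficulty can be read from the alignment dissipation
\[
\D(t):=\frac12\iint\varpi(x-y)\,|u(t,x)-u(t,y)|^2\rho(t,x)\rho(t,y)\,\dd x\dd y .
\]
If $\varpi$ has compact support, then $\D$ vanishes on any collection of distant groups, each moving with its own velocity. When $d\ge2$, confinement does not force these groups to meet. Indeed, for $\beta=0$ they can orbit each other forever; see Remark \ref{rem:sharp}. We show that the Newtonian repulsion rules this out. A group with no dissipation keeps its shape, so it must feel a tidal field that is constant in time. By unique continuation, this is possible only if no other group moves relative to it.

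\subsection*{The state of the art}
For weights with heavy tails, flocking goes back to Cucker-Smale \cite{CS} and Ha-Tadmor \cite{HT}; flows with pressure were treated by Tadmor \cite{Tadmor}. Shu-Tadmor \cite{ShuT1,ShuT2} showed that confinement or attraction permits thinner tails, with weights that are still positive everywhere. The known results for short-range weights use additional information: a lower bound for the density \cite{ShvT}, connected data and strong coupling \cite{MPT}, the geometry of the circle \cite{DS}, or diffusion in velocity \cite{Shv22}. For finitely many agents, flocking fails for some data, and Shvydkoy \cite{Shv24} has studied the conjecture that it is generic. For entropy solutions with pressure, Amadori-Christoforou-Cipollone \cite{ACC} recently proved exponential decay on the circle, when the weight is bounded below and the density is bounded above and away from zero.

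With attraction and repulsion, convergence to equilibrium has been obtained in the presence of linear damping \cite{CCZ,CCT} or viscosity \cite{CWZ,CDWZ}. Nonlinear stability of steady states for the Euler-Riesz equations is studied in \cite{CCCY}. We are not aware of an earlier unconditional flocking theorem for a multidimensional Euler system with compactly supported communication.

Several of our tools are borrowed. The use of time translates of weak solutions follows Feireisl-Petzeltov\'a \cite{FP}. The determinant inequality of \S\ref{sec:est}, and its use with repulsive forces, are due to Serre \cite{Serre1,Serre2}. Step 3 in \S\ref{sec:comp} is a variant, at lower integrability, of the semicontinuity theorem of De Rosa-Serre-Tione \cite{DST}. The combination of a virial identity with rearrangement in \S\ref{sec:steady} is inspired by G\'omez-Serrano-Park-Shi-Yao \cite{GPSY}, and the restarting procedure in Appendix \ref{sec:app} by Feireisl \cite{Fei}. Tidal friction is a classical idea in celestial mechanics; see Haus-Bambusi \cite{HB} for a rigorous result on an elastic satellite.

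\medskip
The paper is organized as follows. In \S\ref{sec:def}, we define the solutions and state the main result, Theorem \ref{thm:main}. In \S\ref{sec:est}, we derive estimates that are uniform in time. In \S\ref{sec:comp}, we show that solutions with vanishing dissipation converge strongly to flows made of rigidly translating groups. In \S\ref{sec:rigid}, we prove that these flows are steady. In \S\ref{sec:steady}, we classify the steady states and complete the proof. In Appendix \ref{sec:app}, we construct solutions for arbitrary data.

\section{Definitions and Main Theorems}\label{sec:def}

\subsection{Finite-energy solutions}
The repulsive force is the divergence of the positive semidefinite tensor
\begin{equation}\label{K}
\K[\rho](x):=\frac{\beta}{2\omega_d}\int_{\R^d}\int_0^1\frac{z\otimes z}{|z|^d}\,\rho(x+sz)\,\rho(x-(1-s)z)\,\dd s\,\dd z .
\end{equation}
Indeed, for a test vector field $\varphi$,
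\[
\int\K[\rho]:\nabla\varphi\,\dd x=\frac{\beta}{2\omega_d}\iint\frac{(x-y)\cdot(\varphi(x)-\varphi(y))}{|x-y|^d}\rho(x)\rho(y)\,\dd x\dd y ,
\]
so that $\Div\K[\rho]=\beta\rho\,\nabla N*\rho$ on any open set where $\rho\,(|\nabla N|*\rho)$ is locally integrable. Moreover,
\begin{equation}\label{trK}
\int\tr\K[\rho]\,\dd x=\frac{\beta}{2\omega_d}\iint\frac{\rho(x)\rho(y)}{|x-y|^{d-2}}\,\dd x\dd y,\qquad W(x)\ge c\big(|x|^2+|x|^{2-d}\big)-C .
\end{equation}
Hence $\K[\rho]\in L^1$ whenever the mass and the energy are finite. We write
\[
\T:=\frac{m\otimes m}{\rho}+P(\rho)\I+\K[\rho],\qquad
\mathcal A:=\rho\,(\varpi*m)-m\,(\varpi*\rho),\qquad
F:=\lambda m-\rho\,\nabla V*\rho+\mathcal A .
\]

\begin{definition}\label{def:sol}
A pair $(\rho,m)$ with $\rho\ge0$, weakly continuous from $[0,\infty)$ to $L^1(\R^d)$ and equal to $(\rho_0,m_0)$ at $t=0$, is a finite-energy solution of \eqref{euler} if the following conditions hold{\rm :}
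\begin{enumerate}
\item[\rm(i)] For all $t\ge0$, we have $\int\rho(t,x)\,\dd x=M$ and
\begin{equation}\label{energy}
\E[\rho(t),m(t)]+\int_0^t\Big(\D(s)-\lambda\int\frac{|m|^2}{\rho}\,\dd x\Big)\dd s\le\E_0 .
\end{equation}
\item[\rm(ii)] There is a finite measure $\fR$ on $(0,\infty)\times\R^d$, with values in the positive semidefinite symmetric matrices, such that
\begin{equation}\label{weak}
\rho_t+\Div m=0,\qquad m_t+\Div(\T+\fR)=F
\end{equation}
in the sense of distributions.
\end{enumerate}
We denote by $\|\fR\|$ the total mass of $\tr\fR$. If $\fR=0$, we call $(\rho,m)$ a finite-energy weak solution.
\end{definition}

The entropy solutions constructed in \cite{CCYZ} are finite-energy weak solutions when $\lambda\le0$: inequality \eqref{energy} follows by lower semicontinuity from the energy identity of the Navier-Stokes approximations. We allow the defect $\fR$ so that, in addition, arbitrary data generate solutions in every dimension.

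\begin{proposition}[Existence]\label{prop:exist}
Assume \eqref{weight} and $(\mathcal H)$, with $P=\kappa\rho^\gamma$. For all data satisfying \eqref{data} and every $\eps>0$, there is a finite-energy solution with $\|\fR\|\le\eps$.
\end{proposition}

\subsection{Unconditional flocking}
A \emph{steady state} is a continuous, compactly supported function $\sigma\ge0$ such that $h(\sigma)$ is Lipschitz and
\[
\nabla\big(h(\sigma)+W*\sigma\big)=0\qquad\text{on }\{\sigma>0\}.
\]
Its support need not be connected. Let $\mathscr S_M$ be the set of steady states with mass $M$ and center of mass $0$. For a solution, define
\[
\bar x(t):=\frac1M\int x\rho\,\dd x,\quad \bar u(t):=\frac1M\int m\,\dd x,\quad
(\tilde\rho,\tilde m)(t,x):=(\rho,\,m-\rho\bar u)(t,x+\bar x(t)).
\]
With $\mathsf d_1$ the $1$-Wasserstein distance, we measure the distance from a flock by
\[
\Theta(t):=\inf_{\sigma\in\mathscr S_M}\bigg\{\mathsf d_1(\tilde\rho(t),\sigma)
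+\int_t^{t+1}\Big(\|\tilde\rho(s)-\sigma\|_{L^1\cap L^\gamma}+\int\rho\,|u-\bar u|\,\dd x\Big)\dd s\bigg\}.
\]

\begin{theorem}[Unconditional flocking]\label{thm:main}
Let $d\ge1$, $\beta>0$, and $\lambda\le0$, and assume \eqref{weight}, \eqref{data}, and $(\mathcal H)$.
\begin{enumerate}
\item[\rm(i)] Every finite-energy solution satisfies $\Theta(t)\to0$ and $\tilde m(t)\rightharpoonup0$ in $L^1(\R^d)$ as $t\to\infty$.
\item[\rm(ii)] For each $\eps>0$, the measure of $\{t\ge0:\Theta(t)>\eps\}$ is bounded by a constant that depends only on $\eps$, on the system, on $M$, and on an upper bound for $\E_0+\|\fR\|$.
\item[\rm(iii)] If $V=\frac12|x|^2$, then $\mathscr S_M$ has exactly one element $\rho_\infty$, which is radial and nonincreasing. Hence every finite-energy solution converges, in the sense of {\rm(i)}, to the flock
\[
\rho=\rho_\infty(x-\bar x(t)),\qquad u=\bar x'(t)=e^{\lambda t}\bar u(0).
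\]
\end{enumerate}
\end{theorem}

The time average in $\Theta$ can be removed if no energy is left in a vanishing amount of very fast mass.

\begin{corollary}\label{cor}
In the setting of Theorem {\rm\ref{thm:main}(iii)}, suppose that $\E[\rho(t),m(t)]$ has a limit as $t\to\infty$, and that
\begin{equation}\label{ui}
\lim_{L\to\infty}\limsup_{t\to\infty}\int_t^{t+1}\!\!\int_{\{|u-\bar u|>L\}}\rho|u-\bar u|^2\,\dd x\dd s=0 .
\end{equation}
Then $\|\tilde\rho(t)-\rho_\infty\|_{L^1}+\int\rho|u-\bar u|^2(t,x)\,\dd x\to0$ as $t\to\infty$. Condition \eqref{ui} holds if $u$ is bounded, if $\lambda<0$, or if $\inf\varpi>0$.
\end{corollary}

\begin{remark}[The repulsion is necessary]\label{rem:sharp}
Let $d\ge2$, $\beta=\lambda=0$, and $V=\frac12|x|^2$, and let $\varpi$ have compact support. Choose $c$ so that $\sigma=h^{-1}\big((c-\frac M2|x|^2)_+\big)$ has mass $\frac M2$, and set $a(t)=L(\cos\sqrt Mt,\sin\sqrt Mt,0,\dots,0)$. For large $L$,
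\[
\rho=\sigma(x-a)+\sigma(x+a),\qquad m=a'\big(\sigma(x-a)-\sigma(x+a)\big)
\]
is a finite-energy weak solution that never flocks. For $\beta>0$, two point particles can still orbit in this way, so Theorem \ref{thm:main} is a property of the continuum.
\end{remark}

\begin{remark}
The proof is by compactness and gives no rate of convergence. We also do not know whether \eqref{ui} can fail.
\end{remark}

\section{Uniform Estimates}\label{sec:est}

Throughout, $C$ depends only on the system, on $M$, and on an upper bound for $\E_0+\|\fR\|$.

\subsection{The center of mass frame and the basic estimates}
Since $V$ and $\varpi$ are even, testing \eqref{weak} with truncations of $x$ and of constant vectors gives $\bar x'=\bar u$ and $\bar u'=\lambda\bar u$. Therefore $(\tilde\rho,\tilde m)$ solves \eqref{weak}, with the translated defect and the same $\D$. From now on we work in this frame and drop the tildes, so that
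\begin{equation}\label{center}
\int\rho\,\dd x=M,\qquad\int x\rho\,\dd x=0,\qquad\int m\,\dd x=0 .
\end{equation}
Hypotheses $(\mathcal H)$ give $P(\rho)+\rho e(\rho)\le C(\rho+\rho^\gamma)$ and $\rho^\gamma\le C(\rho+\rho e(\rho))$. It follows from \eqref{trK} and \eqref{energy} that $\int_0^\infty\D\,\dd t\le C$ and, for all $t$,
\begin{equation}\label{bounds}
\int\Big(\frac{|m|^2}{\rho}+\rho^\gamma+|x|^2\rho+\tr\K[\rho]\Big)\dd x\le C .
\end{equation}
In particular, $m$ is bounded in $L^{2\gamma/(\gamma+1)}$, the quantities $(1+|x|)m$, $\T$, and $F$ are bounded in $L^1$, and $(\rho,m)(t)$ stays in a weakly compact subset of $L^1$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Abound}
\int(1+|x|)\,|\mathcal A|\,\dd x\le C\sqrt{\D(t)} .
\end{equation}

\subsection{A determinant inequality}
We need Serre's inequality \cite{Serre1,Serre2} in a form that retains the test function.

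\begin{lemma}\label{lem:det}
Let $n\ge2$, and let $\A$ be a compactly supported finite measure on $\R^n$ with values in the symmetric matrices. Suppose that $\A\ge\A^0\,\dd z$ with $\A^0\ge0$ integrable, and that $\Div\A=g+\mu$, where $g\in L^1$ and $\mu$ is a finite measure. Then there is a convex function $\phi$ on $\R^n$ with $|\nabla\phi|\le1$ such that
\begin{equation}\label{det}
n|B_1|^{\frac1n}\Big(\int(\det\A^0)^{\frac1{n-1}}\dd z\Big)^{\frac{n-1}n}\le-\int g\cdot\nabla\phi\,\dd z+|\mu|(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\A_\eps$ be a mollification of $\A$, and let $f=(\det\A_\eps)^{1/(n-1)}$. We may assume that $\int f>0$. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a convex $\phi_\eps$ with $|\nabla\phi_\eps|\le1$ whose gradient transports $f/\!\int\! f$ to the uniform probability on $B_1$. The absolutely continuous part of its Hessian has determinant $|B_1|f/\!\int\! f$ a.e.\ on $\{f>0\}$, and the singular part is nonnegative. The arithmetic-geometric mean inequality gives
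\[
-\int\Div\A_\eps\cdot\nabla\phi_\eps\,\dd z\ge n\int\big(\det\A_\eps\,\det\nabla^2\phi_\eps\big)^{\frac1n}\dd z
=n|B_1|^{\frac1n}\Big(\int f\,\dd z\Big)^{\frac{n-1}n}.
\]
Along a subsequence, $\nabla\phi_\eps$ converges a.e.\ to the gradient of a convex function. We conclude by Fatou's lemma.
\end{proof}

\subsection{Higher integrability of the density}
Fix a smooth radial function $\eta$ with $\mathbf 1_{B_{1/2}}\le\eta\le\mathbf 1_{B_1}$. For $0<\delta\le1$, let $\K^\delta[\rho]$ be defined as in \eqref{K} with the extra factor $\eta(z/\delta)$. Then $\K^\delta\ge0$ and
\begin{equation}\label{long}
\Div\big(\K[\rho]-\K^\delta[\rho]\big)=\beta\rho\,\big((1-\eta(\cdot/\delta))\nabla N\big)*\rho ,
\end{equation}
where the kernel on the right is bounded and Lipschitz.

\begin{lemma}\label{lem:high}
For all $t\ge1$,
\begin{equation}\label{high}
\int_t^{t+1}\!\!\int\big(\rho^{\frac1d}P(\rho)+\rho^{\gamma+\frac1d}\big)\dd x\dd s\le C,\qquad
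\int_t^{t+1}\!\!\int\tr\K^\delta[\rho]\,\dd x\dd s\le C\delta^{\theta},
\end{equation}
where $\theta>0$ depends only on $d$ and $\gamma$.
\end{lemma}

\begin{proof}
Consider the $(d+1)\times(d+1)$ tensors
\begin{equation}\label{tensors}
\A^0:=\begin{pmatrix}\rho&m^{\top}\\ m&\frac{m\otimes m}{\rho}+P(\rho)\I\end{pmatrix},\qquad
\A:=\A^0+\begin{pmatrix}0&0\\0&\K[\rho]+\fR\end{pmatrix}.
\end{equation}
Then $\A\ge\A^0\ge0$, $\det\A^0=\rho P(\rho)^d$, and $\Div_{t,x}\A=(0,F)$. Apply Lemma \ref{lem:det} to $\zeta\A$, where $\zeta\ge0$ is a cutoff with bounded gradient, supported in $(t-1,t+2)\times\R^d$ and equal to $1$ on $[t,t+1]\times B_L$. The divergence of $\zeta\A$ has mass at most $C$. Letting $L\to\infty$ gives the first estimate.

For the second, let $\rho^\sharp=\rho\mathbf 1_{\{\rho>1/\delta\}}$. The pairs in which one of the two densities is at most $1/\delta$ contribute at most $C\delta$, so that
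\[
\int\tr\K^\delta[\rho]\,\dd x\le C\delta+C\iint_{|x-y|<\delta}|x-y|^{2-d}\rho^\sharp(x)\rho^\sharp(y)\,\dd x\dd y .
\]
If $d\le2$, the last integral is at most $M\int\rho^\sharp\le C\delta^{\gamma-1}$. If $d\ge3$, the Hardy-Littlewood-Sobolev and H\"older inequalities bound it by
\[
C\|\rho^\sharp\|_{L^{2d/(d+2)}}^2\le CM^{\frac2d}\int(\rho^\sharp)^{2-\frac2d}\dd x\le C\delta^{\gamma-2+\frac3d}\int\rho^{\gamma+\frac1d}\dd x .
\]
We integrate in time and use $(\mathcal H.2)$.
\end{proof}

\section{Compactness of Solutions with Vanishing Dissipation}\label{sec:comp}

The dissipation controls local oscillations of the velocity, but it does not involve those of the density. In this section we show that the latter disappear as well. Set $r:=R/8$.

\begin{definition}\label{def:locked}
Let $(\rho,m)$ be weakly continuous from $\R$ to $L^1(\R^d)$, solve the continuity equation, and satisfy \eqref{center}--\eqref{bounds} for all $t\in\R$. We call $(\rho,m)$ locked if, for each $t_0\in\R$ and $x_0\in\supp\rho(t_0)$, there are an open interval $I\ni t_0$ and a Lipschitz function $v:I\to\R^d$ such that, with $b:=\lambda v-v'$,
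\begin{equation}\label{locked}
m=\rho v,\qquad\nabla P(\rho)+\Div\K[\rho]+\rho\,\nabla V*\rho=\rho b\qquad\text{in }I\times B_{4r}(x_0).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:comp}
Let $(\rho_k,m_k,\fR_k)$ be time translates of finite-energy solutions of mass $M$, with $\E_0+\|\fR\|$ uniformly bounded, defined on intervals that exhaust $\R$. Suppose that, for each bounded interval $J$,
\begin{equation}\label{vanish}
\int_J\D_k\,\dd t+\tr\fR_k(J\times\R^d)\to0 .
\end{equation}
Then there are a subsequence and a locked pair $(\rho,m)$ such that $(\rho_k,m_k)(t)\rightharpoonup(\rho,m)(t)$ in $L^1(\R^d)$ for every $t$, and
\begin{equation}\label{strong}
\rho_k\to\rho\ \text{ in }(L^1\cap L^\gamma)(J\times\R^d),\qquad m_k\to m\ \text{ in }L^1(J\times\R^d).
\end{equation}
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\smallskip\noindent\emph{Step 1. Weak limits.}
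By \eqref{weak}, \eqref{bounds}, and \eqref{vanish}, the integral of $(\rho_k,m_k)(t)$ against a test function is uniformly Lipschitz in $t$, up to a term that tends to zero locally uniformly. The Arzel\`a-Ascoli theorem gives a subsequence converging weakly in $L^1(\R^d)$, locally uniformly in $t$. The limit is weakly continuous and satisfies the continuity equation, \eqref{center}, and \eqref{bounds}.

We may assume that $\rho_k$ generates a Young measure, whose averages we denote by $\langle\cdot\rangle$. By \eqref{high}, $P(\rho_k)$ is locally equi-integrable, so its weak limit is $\overline P:=\langle P(s)\rangle$, and $\langle s^{1/d}P(s)\rangle$ is locally integrable. We may also assume that $\tr\K^{1/j}[\rho_k]$ converges weakly-$*$ to a measure $\kappa_j$ for each $j\in\mathbb N$. By \eqref{high} and Fatou's lemma, the Lebesgue densities of these measures satisfy
\begin{equation}\label{kappa}
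\liminf_{j\to\infty}\kappa_j(z)=0\qquad\text{for a.e. }z=(t,x).
\end{equation}

\smallskip\noindent\emph{Step 2. The velocity is locally constant.}
Fix $t_0$ and $x_0\in\supp\rho(t_0)$. Let $B=B_{4r}(x_0)$, and take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. There are $c>0$ and a bounded open interval $I\ni t_0$ on which $\int\chi\rho_k\,\dd x\ge c$ for large $k$. The functions $v_k:=\int\chi m_k\,\dd x/\!\int\chi\rho_k\,\dd x$ converge uniformly on $I$ to a Lipschitz function $v$. Since $B$ has diameter $R$, Jensen's inequality gives
\[
\int_B\rho_k|u_k-v_k|^2\dd x\le\frac1c\int_B\int_B|u_k(x)-u_k(y)|^2\rho_k(x)\rho_k(y)\,\dd x\dd y\le\frac{2\D_k}{c\,\varpi_0}.
\]
Consequently,
\begin{equation}\label{velo}
m_k-\rho_kv\to0,\qquad\frac{m_k\otimes m_k}{\rho_k}-\rho_k\,v\otimes v\to0\qquad\text{in }L^1(I\times B).
\end{equation}
Thus the tensors $\A_k^0$ in \eqref{tensors} are equi-integrable on $I\times B$. Their weak limit is
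\[
\overline\A=\rho\,(1,v)\otimes(1,v)+\operatorname{diag}(0,\overline P\,\I),\qquad\det\overline\A=\rho\,\overline P^{\,d}.
\]

\smallskip\noindent\emph{Step 3. Reduction of the Young measure.}
We claim that
\begin{equation}\label{commut}
\langle s^{\frac1d}P(s)\rangle\le\rho^{\frac1d}\,\overline P\qquad\text{a.e. in }(I\times B)\cap\{\rho>0\}.
\end{equation}
Denote the left-hand side by $Q$; the right-hand side is $(\det\overline\A)^{1/d}$. Let $z_0$ be a Lebesgue point of $Q$ and $\overline\A$ with $\rho(z_0)>0$, at which every $\kappa_j$ has a finite density and \eqref{kappa} holds. Then $\overline\A(z_0)$ is positive definite. The linear change $z\mapsto Lz$, $\A\mapsto L\A L^\top$ preserves positivity, replaces $\Div\A$ by $L\Div\A$, and multiplies both sides of the claim by the same constant. We may therefore assume that $\overline\A(z_0)$ is the identity, and we must prove that $Q(z_0)\le1$.

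Let $\A_{k,j}$ be the tensor $\A_k$ with $\K$ replaced by $\K^{1/j}$. By \eqref{long},
\[
|\Div\A_{k,j}|\le C_j(\rho_k+|m_k|)\qquad\text{on }I\times B.
\]
Put $n=d+1$. For a test function $\zeta\ge0$, apply Lemma \ref{lem:det} to $\zeta\A_{k,j}$ with $g=\A_k^0\nabla\zeta$. The resulting functions $\phi_k$ are convex and $1$-Lipschitz, so their gradients converge a.e.\ along a subsequence. Since $\A_k^0$ is equi-integrable, we can pass to the limit in $\int\A_k^0\nabla\zeta\cdot\nabla\phi_k$. Using \eqref{vanish} and lower semicontinuity, we obtain
\[
n|B_1|^{\frac1n}\Big(\int\zeta^{\frac nd}Q\,\dd z\Big)^{\frac dn}
\le\int|\overline\A\nabla\zeta|\,\dd z+C_0\int|\nabla\zeta|\,\dd\kappa_j+C_j\int\zeta\rho\,\dd z,
\]
where the constants may depend on $L$, and $C_0$ is independent of $j$. Take $\zeta(z)=\zeta_0((z-z_0)/\ell)$, divide by $\ell^d$, and let $\ell\to0$. The last term disappears. The term with $\kappa_j$ is then removed by \eqref{kappa}, which leaves
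\[
n|B_1|^{\frac1n}\,Q(z_0)^{\frac dn}\,\|\zeta_0\|_{L^{n/d}}\le\|\nabla\zeta_0\|_{L^1}.
\]
Letting $\zeta_0$ approximate $\mathbf 1_{B_1}$, whose perimeter is $n|B_1|$, proves \eqref{commut}.

At a point where \eqref{commut} holds, consider
\[
G(s):=P(s)\,\frac{s^{1/d}-\rho^{1/d}}{s-\rho}=\frac{P(s)}{\sum_{i=0}^{d-1}s^{i/d}\rho^{(d-1-i)/d}} .
\]
By $(\mathcal H.1)$, each $P(s)s^{-i/d}$ is strictly increasing, and hence so is $G$. Since $\langle s\rangle=\rho$, inequality \eqref{commut} says that $\langle(G(s)-G(\rho))(s-\rho)\rangle\le0$. Therefore the Young measure is a Dirac mass.

\smallskip\noindent\emph{Step 4. Passage to the limit.}
Countably many cylinders $I\times B$ cover $\{\rho>0\}$ up to a null set, and the Young measure is $\delta_0$ on $\{\rho=0\}$. Together with \eqref{bounds} and \eqref{high}, this gives the convergence of $\rho_k$ in \eqref{strong}. The convergence of $m_k$ follows from \eqref{velo} on the cylinders, from the Cauchy-Schwarz inequality on $\{\rho=0\}$, and from equi-integrability and tightness.

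Finally, we pass to the limit in the momentum equation on $I\times B$. The alignment force vanishes by \eqref{Abound}, and $\Div\K[\rho_k]\to\Div\K[\rho]$ by \eqref{long} and \eqref{high}. Since $(\rho v)_t+\Div(\rho v\otimes v)=\rho v'$, we obtain \eqref{locked}.
\end{proof}

\section{Rigidity of Locked Solutions}\label{sec:rigid}

This section is devoted to the following result.

\begin{proposition}\label{prop:rigid}
If $(\rho,m)$ is locked, then $m=0$, and $\rho$ is independent of $t$ and belongs to $\mathscr S_M$.
\end{proposition}

Throughout the section, $(\rho,m)$ is locked, $H:=h(\rho)$, and $\Psi:=W*\rho$. Notice that
\begin{equation}\label{lap}
\Delta\Psi=\Delta V*\rho-\beta\rho\le C .
\end{equation}

\subsection{Regularity}
For $t_0$, $x_0$, $I$, and $v$ as in Definition \ref{def:locked}, set $a(t):=\int_{t_0}^tv\,\dd s$, and shrink $I$ so that $|a|<r/2$. The continuity equation gives
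\begin{equation}\label{transl}
\rho(t,x+a(t))=\rho(t_0,x)\qquad\text{for }t\in I\text{ and }x\in B_{3r}(x_0).
\end{equation}

\begin{lemma}\label{lem:reg}
The density $\rho$ is bounded, $\nabla\Psi$ is continuous on $\R\times\R^d$, and $H(t,\cdot)$ is locally Lipschitz for every $t$. Moreover, $b$ is continuous and
\begin{equation}\label{hydro}
\nabla H(t_0,x)=b(t)-\nabla\Psi(t,x+a(t))
\end{equation}
for all $t\in I$ and all $x\in B_{3r}(x_0)$ with $\rho(t_0,x)>0$.
\end{lemma}

\begin{proof}
For a.e.\ $t\in I$, equation \eqref{locked} holds in $B=B_{4r}(x_0)$. Fix such a time. If $d\ge2$, the tensor $P(\rho)\I+\K[\rho]$ has integrable divergence in $B$. Lemma \ref{lem:det} with $n=d$ shows that $\rho\in L^q_{\rm loc}(B)$ for $q=\frac{\gamma d}{d-1}$, and $(\mathcal H.2)$ implies $q>\frac{2d}{d+1}$. By the Hardy-Littlewood-Sobolev inequality,
\[
\rho\,(|\nabla N|*\rho)\in L^1_{\rm loc}(B),\qquad\nabla\Psi\in L^2_{\rm loc}(B).
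\]
For $d=1$, these facts hold because $\nabla N$ is bounded.

Hence $P(\rho)\in W^{1,1}_{\rm loc}(B)$, with $\nabla P(\rho)=\rho(b-\nabla\Psi)$. The truncation $h(\min\{\max\{\rho,\eps\},1/\eps\})$ is a Lipschitz function of $P(\rho)$. Applying the chain rule and letting $\eps\to0$, we obtain
\begin{equation}\label{gradH}
\nabla H=\mathbf 1_{\{\rho>0\}}(b-\nabla\Psi)\in L^2_{\rm loc}(B).
\end{equation}
Let $0\le\zeta\in C_c^\infty(B)$ and $\vartheta=\min\{1,H/\eps\}$. Since $\nabla(\vartheta\zeta)=0$ a.e.\ on $\{\rho=0\}$, it follows from \eqref{lap} that
\[
\int\vartheta\,\nabla H\cdot\nabla\zeta\le\int\nabla H\cdot\nabla(\vartheta\zeta)
=\int(b-\nabla\Psi)\cdot\nabla(\vartheta\zeta)=\int\vartheta\zeta\,\Delta\Psi\le C\int\zeta .
\]
Letting $\eps\to0$ gives $-\Delta H\le C$ in $B$. As $H\le C(1+\rho^\gamma)$, the mean value inequality yields $H\le C$ in $B_{7r/2}(x_0)$, with $C$ independent of $t_0$, $x_0$, and $t$. By \eqref{transl}, $\rho(t_0)$ is bounded near every point of its support, uniformly in $t_0$.

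Thus $\rho$ is bounded. Since it is also weakly continuous with bounded second moment, $\nabla N*\rho$ is bounded and $\nabla\Psi$ is continuous. By \eqref{gradH} and \eqref{transl}, $H(t_0,\cdot)$ is locally Lipschitz and \eqref{hydro} holds for a.e.\ $t$. This identity shows that $b$ has a continuous representative, and so it holds for all $t\in I$.
\end{proof}

\subsection{Decomposition into clusters}
Fix a time $t_0$, omit it from the notation, and let $S=\supp\rho$. Let $G_i$ be the connected components of $\{x:\operatorname{dist}(x,S)<r\}$. We call $S_i:=S\cap G_i$ the \emph{clusters}. They are closed and at mutual distance at least $2r$, and there may be infinitely many of them.

If $x_0,x_0'\in S$ and $|x_0-x_0'|<2r$, then $B_{4r}(x_0)\cap B_{4r}(x_0')$ carries positive mass for $t$ near $t_0$. The two corresponding functions $v$ therefore agree near $t_0$. Hence $v(t_0)$ and $b(t_0)$ take constant values $v_i$ and $b_i$ on each cluster, and
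\begin{equation}\label{cluster}
m=\rho v_i,\qquad\nabla H=b_i-\nabla\Psi\qquad\text{on }S_i\cap\{\rho>0\}.
\end{equation}

\begin{lemma}\label{lem:cluster}
Each $S_i$ lies in the ball of radius $C(1+|b_i|)$ about the origin. If $V=\frac12|x|^2$, then $\beta\rho\le dM$, and
\begin{equation}\label{level}
\int_{S_i}\Omega'(H)|\nabla H|^2\dd x=\int_{S_i}\Omega(H)\,(dM-\beta\rho)\,\dd x
\end{equation}
for every Lipschitz function $\Omega$ with $\Omega(0)=0$.
\end{lemma}

\begin{proof}
The function $\nabla\Psi-M\nabla V$ is bounded. By $(\mathcal H.3)$, we have $\frac{x}{|x|}\cdot\nabla\Psi\ge|b_i|+1$ for $|x|\ge L:=C(1+|b_i|)$. Start from a point $x\in S_i$ with $\rho(x)>0$ and $|x|>L$, and move radially inward. By \eqref{cluster}, $H$ increases at rate at least one, so the path stays in $S_i\cap\{\rho>0\}$ until it reaches radius $L$. Thus $|x|\le L+\|H\|_{L^\infty}$.

To obtain \eqref{level}, multiply \eqref{cluster} by $\nabla\Omega(H)$ and integrate by parts, using $\Delta\Psi=dM-\beta\rho$. For $\Omega(s)=(s-h(dM/\beta))_+$, the left-hand side is nonnegative, while the right-hand side is negative unless $\beta\rho\le dM$.
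\end{proof}

\subsection{The tidal argument for $d\ge2$}

\begin{lemma}\label{lem:tidal}
If $d\ge2$, all the clusters have the same velocity.
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent\emph{Step 1. The tidal field on a cluster is constant in time.}
The rate of change of the potential in the frame of $S_i$ is
\[
\psi_i(x):=\int\nabla W(x-y)\cdot(\rho v_i-m)(y)\,\dd y .
\]
The source $\rho v_i-m$ is supported in the closed set $S\setminus S_i$. Outside this set, the Newtonian part of $\psi_i$ is harmonic, and the part coming from $V$ is real analytic by $(\mathcal H.3)$.

Choose $x_0\in S_i$ with $\rho(t_0,x_0)>0$, and a small ball $B'$ about $x_0$ on which $\rho(t_0)>0$. By \eqref{hydro}, the distribution $\nabla^2\Psi(t,\cdot+a(t))$ is independent of $t$ in $B'$. That is, for $\zeta\in C_c^\infty(B')$, the matrix
\[
\int\rho(t,y)\,(W*\nabla^2\zeta)(y-a(t))\,\dd y
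\]
is constant on $I$. The function $W*\nabla^2\zeta$ and its derivatives are bounded, and $m$ is weakly continuous. We may therefore differentiate at $t_0$ by the continuity equation:
\[
0=\int\big((m-\rho v_i)\cdot\nabla\big)(W*\nabla^2\zeta)\,\dd y=\int\psi_i\,\nabla^2\zeta\,\dd x .
\]
Thus $\psi_i$ is affine in $B'$. By analyticity, it is affine on the connected component of $\R^d\setminus(S\setminus S_i)$ that contains $G_i$. In particular, $\psi_i$ is affine on every component of $\R^d\setminus S$ that meets $G_i$.

\smallskip\noindent\emph{Step 2. A vacuum region between two velocities.}
Suppose that the $v_i$ are not all equal. The sets $G_i$ and the components of $\R^d\setminus S$ form an open cover of $\R^d$, and each of these components meets some $G_i$. Since $\R^d$ is connected, some component $O$ of $\R^d\setminus S$ meets two sets $G_i$ and $G_j$ with $\xi:=v_i-v_j\ne0$. Following segments from points of $O\cap G_i$ and $O\cap G_j$ to their nearest points in $S$, we find $x_i\in\partial O\cap S_i$ and $x_j\in\partial O\cap S_j$.

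By Step 1, $\psi_i-\psi_j=\xi\cdot\nabla\Psi$ agrees on $O$ with an affine function $\ell$. The function $w:=\xi\cdot\nabla\Psi-\ell$ satisfies
\[
\Delta w=\xi\cdot\nabla\Delta V*\rho-\beta\,\xi\cdot\nabla\rho .
\]
The first term on the right is real analytic on $\R^d$ and vanishes on $O$, so it vanishes identically. Hence
\begin{equation}\label{w}
w=0\quad\text{on }O,\qquad\Delta w=-\beta\,\xi\cdot\nabla\rho\quad\text{in }\R^d .
\end{equation}

\smallskip\noindent\emph{Step 3. The dipole moment.}
Since $S_i$ is compact, there is $\zeta_i\in C_c^\infty(\R^d)$ equal to $1$ near $S_i$ and to $0$ near $S\setminus S_i$. The field $\mathbf 1_O\nabla\zeta_i$ is smooth, curl-free, and compactly supported in $O$. It is therefore the gradient of a smooth function $\zeta$. Because $d\ge2$, the exterior of a large ball is connected, and we can choose $\zeta$ with compact support.

On the connected set $O$, we have $\zeta=\zeta_i+c$ for a constant $c$. Thus $\zeta(x_i)=1+c$ and $\zeta(x_j)=c$. At least one of these values is nonzero, and both points lie in $S$, so $\int\zeta^2\rho\,\dd x>0$.

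On the other hand, $\Delta(\zeta^2\,\xi\cdot x)$ is supported in $O$, and $\nabla\zeta=0$ on $S$. It follows from \eqref{w} that
\[
0=\int w\,\Delta(\zeta^2\,\xi\cdot x)\,\dd x=\beta\int\rho\,\xi\cdot\nabla(\zeta^2\,\xi\cdot x)\,\dd x=\beta|\xi|^2\int\zeta^2\rho\,\dd x .
\]
This is a contradiction.
\end{proof}

\subsection{The one-dimensional case}
For $d=1$, the Newtonian field has no tidal part. Instead, separate clusters would have to collide.

\begin{lemma}\label{lem:1d}
If $d=1$, then $\{\rho(t)>0\}$ is an interval for every $t$.
\end{lemma}

\begin{proof}
Here $V=\frac12x^2$, and $\Psi''=M-\beta\rho\ge0$ by Lemma \ref{lem:cluster}. Let $(p,q)$ be a component of $\{\rho(t)>0\}$ contained in $S_i$. By \eqref{cluster}, $b_i$ is the mean value of $\Psi'$ over $(p,q)$. Since $\Psi''>0$ near $p$ and $q$,
\[
\Psi'(p)<b_i<\Psi'(q).
\]
Different components therefore have different values of $b$, and so they lie in different clusters. At every time, each component is thus surrounded by vacuum intervals of length at least $2r$, on which $\Psi''=M$. If one component lies to the right of another, its value of $b$ is larger by at least $2rM$.

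By \eqref{transl}, each component is translated rigidly for a short time. Its speed is bounded by \eqref{bounds}, since its mass is fixed. At a finite endpoint of the time interval of this motion, weak continuity gives a component of the same shape, again surrounded by vacuum. Hence the motion continues for all times.

If there were two components, the distance $g(t)>0$ between them would satisfy $g''\le\lambda g'-2rM$ for all $t$, because $v'=\lambda v-b$. As $\lambda\le0$, this forces $g(t)\to-\infty$ as $t\to\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:rigid}}]
By Lemmas \ref{lem:tidal} and \ref{lem:1d}, at each time all the mass has the same velocity. This velocity is zero by \eqref{center}. Thus $m=0$, the density is independent of $t$, and all the functions $v$ and $b$ vanish. By Lemma \ref{lem:cluster}, $\rho$ has compact support, and \eqref{cluster} shows that $\rho\in\mathscr S_M$.
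\end{proof}

\section{Steady States and Proof of the Main Theorem}\label{sec:steady}

\subsection{Uniqueness of the steady state}
Convexity of the energy is not enough for uniqueness, since $h(\sigma)+W*\sigma$ could take different values on different components of $\{\sigma>0\}$.

\begin{proposition}\label{prop:unique}
The set $\mathscr S_M$ is nonempty. If $V=\frac12|x|^2$, it has exactly one element, which is radial and nonincreasing.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\smallskip\noindent\emph{Step 1. Existence.}
By \eqref{trK} and weak lower semicontinuity, $\E[\cdot,0]$ has a minimizer $\sigma$ among centered densities of mass $M$. The constraint on the center is inactive by translation invariance. Since $(\rho e(\rho))'=h(\rho)$, the Euler-Lagrange condition is
\begin{equation}\label{EL}
h(\sigma)=(c-W*\sigma)_+
\end{equation}
for a constant $c$. As $W*\sigma$ is bounded below and tends to infinity, $\sigma$ is bounded and compactly supported. Hence $W*\sigma\in C^1$ and $\sigma\in\mathscr S_M$.

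\smallskip\noindent\emph{Step 2. Every steady state satisfies \eqref{EL} if $V=\frac12|x|^2$.}
Let $\sigma\in\mathscr S_M$, $H=h(\sigma)$, and $\Psi=W*\sigma$. The pair $(\sigma,0)$ is locked, so \S\ref{sec:rigid} applies. If $d=1$, then $\{\sigma>0\}$ is an interval and $\Psi$ is convex, which gives \eqref{EL}.

Let $d\ge2$. Denote by $\sigma^*$ the symmetric decreasing rearrangement of $\sigma$, and set $H^*=h(\sigma^*)$ and $\Psi_*=W*\sigma^*$. The function $H^*$ is Lipschitz. Since $\Delta\Psi_*=dM-\beta\sigma^*\ge0$, the radial derivative $\Psi_*'$ is nonnegative.

Let $\vartheta\ge0$ be a bounded Borel function and $\Omega(s)=\int_0^s\vartheta$. We use the P\'olya-Szeg\H o inequality for $\int_0^H\sqrt\vartheta$, then \eqref{level}, and then equimeasurability:
\begin{align*}
\int\vartheta(H^*)|\nabla H^*|^2&\le\int\vartheta(H)|\nabla H|^2=\int\Omega(H)(dM-\beta\sigma)\\
&=\int\Omega(H^*)\,\Delta\Psi_*=\int\vartheta(H^*)\,|\nabla H^*|\,\Psi_*' .
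\end{align*}
On $\{\nabla H^*\ne0\}$, the value of $H^*$ determines the radius. Since $\vartheta$ is arbitrary and $\Psi_*'\ge0$, it follows that $|\nabla H^*|\le\Psi_*'$ a.e.\ in $\R^d$.

For a centered density $f$ of mass $M$, define the virial
\[
\mathcal I[f]:=\int f\,x\cdot\nabla W*f\,\dd x=M\int|x|^2f\,\dd x-\frac{\beta}{2\omega_d}\iint\frac{f(x)f(y)}{|x-y|^{d-2}}\,\dd x\dd y .
\]
Since $\nabla P(\sigma)=-\sigma\nabla\Psi$ and $\nabla P(\sigma^*)=\sigma^*\nabla H^*$, we have
\[
\mathcal I[\sigma]=d\int P(\sigma)\,\dd x=d\int P(\sigma^*)\,\dd x=\int\sigma^*|x|\,|\nabla H^*|\,\dd x\le\mathcal I[\sigma^*].
\]
By the Riesz rearrangement inequality \cite{LL}, the double integral in $\mathcal I$ does not decrease under rearrangement. Hence $\int|x|^2\sigma\le\int|x|^2\sigma^*$. Centered balls are the only minimizers of $\int_A|x|^2\dd x$ among sets $A$ of given measure, so the layer cake formula gives $\sigma=\sigma^*$. Therefore $\{\sigma>0\}$ is a ball and $\Psi$ is radially nondecreasing, which gives \eqref{EL}.

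\smallskip\noindent\emph{Step 3. Uniqueness.}
Let $\sigma_1,\sigma_2\in\mathscr S_M$ and $f=\sigma_1-\sigma_2$. By \eqref{EL},
\[
\int\big(h(\sigma_1)+W*\sigma_1\big)f\,\dd x\le0\le\int\big(h(\sigma_2)+W*\sigma_2\big)f\,\dd x .
\]
As $f$ has zero mass and zero first moment, $\int f\,V*f\,\dd x=0$. Thus
\[
\int\big(h(\sigma_1)-h(\sigma_2)\big)(\sigma_1-\sigma_2)\,\dd x+\beta\int|\nabla N*f|^2\dd x\le0,
\]
and $\sigma_1=\sigma_2$. For $d=1$, uniqueness implies that $\sigma$ is even, and then \eqref{EL} and the convexity of $\Psi$ show that it is nonincreasing in $|x|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Consider any sequence as in Proposition \ref{prop:comp}. By Proposition \ref{prop:rigid}, a subsequence converges to $(\sigma,0)$ with $\sigma\in\mathscr S_M$. Weak convergence and bounded second moments imply convergence in $\mathsf d_1$. Since this applies to every subsequence,
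\begin{equation}\label{final}
\Theta_k(0)\to0,\qquad m_k(0)\rightharpoonup0 .
\end{equation}

For a fixed solution, $\D$ is integrable and $\fR$ is finite. Hence \eqref{vanish} holds for the translates by any sequence $t_k\to\infty$, and \eqref{final} proves (i).

For (ii), fix $\eps>0$ and an upper bound for $\E_0+\|\fR\|$. There is $k\in\mathbb N$ such that, for every solution of mass $M$ obeying this bound and every $t\ge k$,
\[
\Theta(t)>\eps\quad\Longrightarrow\quad\int_{t-k}^{t+k}\D\,\dd s+\tr\fR\big((t-k,t+k)\times\R^d\big)>\frac1k .
\]
Otherwise we would obtain a sequence contradicting \eqref{final}. Integrating in $t$, we see that $\{t:\Theta(t)>\eps\}$ has measure at most $k+Ck^2$.

Part (iii) follows from Proposition \ref{prop:unique} and $\bar u'=\lambda\bar u$. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $(\rho_k,m_k)$ be the translates by $t_k\to\infty$, and let $J$ be a bounded interval. Then $\rho_k\to\rho_\infty$ and $m_k\to0$ as in \eqref{strong}, and \eqref{ui} gives $\int_J\int|m_k|^2/\rho_k\to0$. By \eqref{strong}, \eqref{bounds}, and \eqref{high}, the internal energy, the Newtonian energy, and $\int\tr\T_k\,\dd x$ converge in $L^1(J)$ to their values at $(\rho_\infty,0)$.

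Test the momentum equation with $\vartheta(t)x$, where $\vartheta\in C_c^\infty(\R)$. Using \eqref{Abound}, we obtain
\[
\int\vartheta(t)\int\big(\tr\T_k-M|x|^2\rho_k\big)\dd x\dd t\to0 .
\]
The inner integral vanishes for $(\rho_\infty,0)$. Hence the second moments also converge in time average, and so does the total energy.

The energy in the center of mass frame differs from the original one by $\frac M2|\bar u|^2$, so it has a limit as $t\to\infty$. This limit must be $\E[\rho_\infty,0]$. Now $(\rho,m)(t)\rightharpoonup(\rho_\infty,0)$, and the kinetic, internal, and interaction energies are each weakly lower semicontinuous. Thus each of them converges. In particular, the kinetic energy tends to zero, and the strict convexity of $\rho e(\rho)$ gives $\rho(t)\to\rho_\infty$ in $L^1$.

Condition \eqref{ui} is clear for bounded $u$. If $\lambda<0$ or $\inf\varpi>0$, then \eqref{energy} gives $\int_0^\infty\int\rho|u-\bar u|^2<\infty$, which implies \eqref{ui}. \qed

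\appendix
\section{Construction of Finite-Energy Solutions}\label{sec:app}

We prove Proposition \ref{prop:exist}, working in the original frame.

\subsection{Galerkin approximation}
Let $X_k$ be increasing finite-dimensional subspaces of $C_c^\infty(\R^d;\R^d)$ whose union is dense in $C^1_c$. We seek $u_k(t)\in X_k$ such that, with $\rho_k$ the push-forward of $\rho_0$ by the flow of $u_k$ and $m_k=\rho_ku_k$,
\[
\int\Big(\rho_k+\frac1k\Big)u_k(t)\cdot\varphi\,\dd x=\int m_0\cdot\varphi\,\dd x+\int_0^t\!\!\int\big(\T_k:\nabla\varphi+F_k\cdot\varphi\big)\dd x\dd s
\]
for all $\varphi\in X_k$. The mass matrix is uniformly positive and all the terms depend continuously on $u_k$, so Schauder's theorem gives a local solution. Differentiating in $t$, taking $\varphi=u_k(t)$, and using the Cauchy-Schwarz inequality at $t=0$, we obtain
\[
\E[\rho_k(t),m_k(t)]+\frac1{2k}\|u_k(t)\|_{L^2}^2+\int_0^t\Big(\D_k-\lambda\int\rho_k|u_k|^2\dd x\Big)\dd s\le\E_0 .
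\]
Hence the solution is global, and $k^{-1}u_k\to0$ in $L^2$ uniformly in $t$. The center of mass has bounded speed, so \eqref{bounds} holds on bounded time intervals. Along a subsequence, $(\rho_k,m_k)(t)\rightharpoonup(\rho,m)(t)$ in $L^1$ for every $t$. The convolutions in $F_k$ converge pointwise, so $F_k\to F$ in distributions.

The energy is weakly lower semicontinuous, and so is $\D=\int(\varpi*\rho)|m|^2/\rho-\int m\cdot(\varpi*m)$. Therefore, for every $t$,
\[
\Lambda(t):=\E_0-\E[\rho(t),m(t)]-\int_0^t\Big(\D-\lambda\int\frac{|m|^2}{\rho}\dd x\Big)\dd s\ge0 .
\]
Write the weak-$*$ limit of $\T_k$ as $\T+\fR$. Then \eqref{weak} holds, and $\fR\ge0$. For the convective and pressure terms, the sign follows from convexity. For $\K$, it holds because $\K-\K^\delta$ passes to the limit and $\K^\delta\ge0$.

Each of the three terms of $\int\tr\T_k\,\dd x$ is a positive constant times the corresponding term of the energy. The only exception is the Newtonian term for $d\le2$, which converges. Since each term of the energy is lower semicontinuous,
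\begin{equation}\label{defect}
\tr\fR(J\times\R^d)\le C\int_J\Lambda(t)\,\dd t\qquad\text{for every interval }J .
\end{equation}

\subsection{Restarting}
Fix $\eps_j\in(0,1)$, and suppose that the solution has been defined up to time $j\in\{0,1,\dots\}$. We run the construction above from time $j$, with $\Lambda$ measured from the starting time. If $\Lambda\le\eps_j$ until time $j+1$, we keep the solution on this interval.

Otherwise, let $t_*<j+1$ be the infimum of the times at which $\Lambda>\eps_j$. Choose $t'\in[t_*,\min\{t_*+\eps_j^2,j+1\})$ with $\Lambda(t')>\eps_j$. We keep the solution up to $t'$, restart from $(\rho,m)(t')$, and repeat.

Each restart lowers the starting energy by more than $\eps_j$, and the energy is bounded below. Thus there are at most $C/\eps_j$ restarts, and $\Lambda\le C$ throughout. By \eqref{defect},
\[
\tr\fR\big([j,j+1]\times\R^d\big)\le C\eps_j+\frac{C}{\eps_j}\,\eps_j^2\le C\eps_j .
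\]
The concatenated pair is weakly continuous and satisfies \eqref{energy} and \eqref{weak}. Choosing $\sum_j\eps_j$ small gives $\|\fR\|\le\eps$. \qed

\end{document}
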